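\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sym}{sym}

\begin{document}
\title[Compactness for a weakened Jacobi operator]
{Compactness of the space of minimal hypersurfaces with bounded volume and $p$-th eigenvalue of a weakened Jacobi operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a closed Riemannian manifold $N^{n+1}$, we consider closed embedded minimal hypersurfaces with bounded volume and with the $p$-th eigenvalue of $-\Delta-\delta(|A|^2+Ric)$ bounded from below. We prove that all their varifold limits are smooth if $\delta>\frac{(n-2)^2}{4(n-1)}$, and that this range is optimal for $3\leq n\leq 6$. The case $\delta=1$ is a theorem of Ambrozio, Carlotto and Sharp. For $n=3,4,5$ our range includes sequences whose index and topology are unbounded and whose curvature blows up everywhere. We also bound the singular set of the limit for every $\delta>0$, and show that an $L^2$ curvature bound, with no spectral assumption, forces it to be $\Hm^{n-2}$-null.
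\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(N^{n+1},g)$ be a closed Riemannian manifold with $n\geq2$, and write $\mathfrak{M}^n(N)$ for the set of its closed, connected, smoothly embedded minimal hypersurfaces. A sequence in $\mathfrak{M}^n(N)$ with bounded volume subconverges to a stationary integral varifold. This limit may be singular, as it is for the hyperspheres of Hsiang \cite{Hsi83}, and one would like to know how little must be assumed to make it smooth. Building on the work of Schoen and Simon \cite{SS81}, Ambrozio, Carlotto and Sharp showed that a bound on any one eigenvalue $\lambda_p$ of the Jacobi operator is enough.

\begin{theorem}\cite{ACS16}\label{thm:acs}
Let $2\leq n\leq 6$, and let $\mathcal{M}_p(\Lambda,\mu)$ consist of those $M\in\mathfrak{M}^n(N)$ with $\Hm^n(M)\leq\Lambda$ and $\lambda_p(M)\geq-\mu$. Every sequence in this class subconverges, possibly with multiplicity, to an element of the class. The convergence is smooth and graphical off at most $p-1$ points, and everywhere if the multiplicity is one.
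\end{theorem}

The behaviour at the exceptional points was later described by Chodosh--Ketover--Maximo \cite{CKM17} and Buzano--Sharp \cite{BS18}, and Dey \cite{Dey19} proved a version for singular hypersurfaces in higher dimensions. Here we weaken the spectral hypothesis. For $\delta>0$ and a normal section $v$ of $M$, set
\[
Q_\delta(v)=\int_M|\nabla^\perp v|^2-\delta\left(|A|^2|v|^2+Ric_N(v,v)\right).
\]
Let $\lambda^\delta_p(M)$ be the $p$-th eigenvalue of this form, and define
\[
\mathcal{M}^\delta_p(\Lambda,\mu):=\{M\in\mathfrak{M}^n(N):\ \Hm^n(M)\leq\Lambda,\ \lambda^\delta_p(M)\geq-\mu\}
\]
for $p\geq1$, $\Lambda>0$ and $\mu\geq0$. The form $Q_1$ is the second variation of volume. Since $Q_\delta=\delta Q_1+(1-\delta)\int|\nabla^\perp v|^2$, we have $\mathcal{M}_p(\Lambda,\mu)\subset\mathcal{M}_p^\delta(\Lambda,\mu)$ for $\delta\leq1$.

Hypersurfaces with $Q_\delta\geq0$ are called $\delta$-stable. Hong, Li and Wang developed their regularity and compactness theory in Euclidean space for $\delta>\frac{n-2}{n}$, and deduced the Bernstein theorem below. Throughout the paper,
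\[
\delta_n:=\frac{(n-2)^2}{4(n-1)}.
\]

\begin{theorem}\cite{HLW24}\label{thm:hlw}
If $n\geq3$ and $\delta>\max\{\frac{n-2}{n},\delta_n\}$, then a complete, two-sided, $\delta$-stable minimal hypersurface in $\R^{n+1}$ with Euclidean volume growth is flat.
\end{theorem}

With this theorem the blow-up argument of \cite{ACS16} gives curvature estimates in the same range. For $n\geq3$ and $\delta\leq\frac{n-2}{n}$ there are no such estimates, because the catenoid is then $\delta$-stable \cite{TZ09}. In fact, for $\delta<\frac{n-2}{n}$ a sequence in $\mathcal{M}_1^\delta(\Lambda,\mu)$ can develop necks on a dense set, with unbounded first Betti number and with every Jacobi eigenvalue tending to $-\infty$ (Remark \ref{rem:necks}). Our main result says that the threshold $\frac{n-2}{n}$ plays no role in the smoothness of the limit.

\begin{theorem}\label{thm:main}
Let $N^{n+1}$ be a closed Riemannian manifold, $n\geq2$, and let $\delta>\delta_n$. Every sequence $\{M_k\}\subset\mathcal{M}^\delta_p(\Lambda,\mu)$ has a subsequence which converges as varifolds, with some integer multiplicity $m\geq1$, to a smooth hypersurface $M\in\mathfrak{M}^n(N)$. Furthermore:
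\begin{enumerate}
\item if $m=1$, the convergence is smooth;
\item if also $\delta>\frac{n-2}{n}$, the convergence is smooth and graphical off at most $p-1$ points;
\item $M\in\mathcal{M}^\delta_p(\Lambda,\mu)$ in both of these cases, and whenever $M$ is two-sided.
\end{enumerate}
\end{theorem}

As $\delta_n<1$ exactly when $n\leq6$, Theorem \ref{thm:acs} is the case $\delta=1$. The range in Theorem \ref{thm:main} is larger than that in Theorem \ref{thm:hlw} for $n=3,4,5$:
\[
\begin{array}{c|cccc}
n&3&4&5&6\\ \hline
\max\{\frac{n-2}{n},\delta_n\}&1/3&1/2&3/5&4/5\\
\delta_n&1/8&1/3&9/16&4/5
\end{array}
\]
Both conditions on $\delta$ are optimal. For $3\leq n\leq6$ and $\delta\leq\delta_n$, singular limits occur for some $p$ (Remark \ref{rem:cone}). For $n\geq3$ and $\delta\leq\frac{n-2}{n}$, the conclusion of (2) fails even for $p=1$ (Remark \ref{rem:necks}).

We obtain the smoothness of $M$ from an estimate for the singular set, valid in every dimension and for every $\delta>0$. Its second part involves no spectral assumption.

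\begin{theorem}\label{thm:sing}
Let $\{M_k\}\subset\mathfrak{M}^n(N)$ have bounded volume and converge to a varifold $V$.
\begin{enumerate}
\item If $\{M_k\}\subset\mathcal{M}^\delta_p(\Lambda,\mu)$ for some $\delta>0$, then
\[
\dim_{\Hm}\Sing V\leq n-2-2\delta-2\sqrt{\delta+\delta^2}.
\]
If the right-hand side is negative, that is if $\delta>\delta_n$, then $\Sing V=\emptyset$.
\item If $\sup_k\int_{M_k}|A_k|^q<\infty$ for some $2\leq q\leq n$, then $\Hm^{n-q}(\Sing V)=0$.
\end{enumerate}
\end{theorem}

For comparison, the sharp bound for general stationary integral varifolds in Euclidean space is $n-1$, according to the recent preprint \cite{OAI26}, and the theorem of Wickramasekera \cite{Wic14} requires the regular part to be stable. We use neither result. For $\delta>\frac{n-2}{n}$, the Euclidean theory of \cite{HLW24} gives the integer part of the bound in (1). We do not know whether one can round down for smaller $\delta$.

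Theorem \ref{thm:sing} also has a consequence for the Jacobi operator itself: given an $L^2$ curvature bound, any number of eigenvalues may escape to $-\infty$.

\begin{corollary}\label{cor:gap}
Let $2\leq n\leq6$ and let $\{M_k\}\subset\mathfrak{M}^n(N)$ satisfy $\sup_k\int_{M_k}(1+|A_k|^2)<\infty$. Suppose that, for some $\mu\geq0$ and $\mu_k\to\infty$, the number of Jacobi eigenvalues of $M_k$ in $(-\mu_k,-\mu)$ is bounded. Then every varifold limit of the sequence is a multiple of an element of $\mathfrak{M}^n(N)$.
\end{corollary}

By Lemma \ref{lem:spec}, sequences in $\mathcal{M}_p(\Lambda,\mu)$ satisfy these hypotheses too.

Since the $M_k$ need not be graphical anywhere, we have to prove regularity directly on the limit. We first show that the $L^2$ norm of the curvature of an embedded minimal hypersurface controls the angles between nearby sheets. This estimate passes to the limit, and allows us to split it into pieces of constant multiplicity whose singular sets have zero capacity. On each piece we then replace Simons' inequality by an inequality for the sum of the curvatures of the largest balls touching from either side.

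The computation for each of these two curvatures is due to Brendle \cite{Bre15,Bre13}, following Andrews \cite{And12}. We redo it because we must allow singular touching points and avoid an unbounded error term in \cite{Bre13}. The way we combine the resulting inequality with $\delta$-stability goes back to Schoen--Simon--Yau \cite{SSY75}.

\section{Preliminaries}\label{sec:prelim}

We embed $N$ isometrically in some $\R^D$, with second fundamental form $\II$. All balls $B_r(x)$ are Euclidean. We write $\Pi_x$ for the orthogonal projection onto $T_xN$, and $T_x$ for the one onto the tangent plane of the hypersurface or varifold at hand. The symbol $\nabla$ denotes the tangential gradient, and $A$ the second fundamental form inside $N$. We fix $r_0>0$ such that $N\cap B_r(x)$ is diffeomorphic to a ball for $x\in N$ and $r\leq2r_0$. Closed embedded hypersurfaces are two-sided in these sets.

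Let $V$ be a stationary integral $n$-varifold in $N$. Its regular set $\Reg V$ consists of the points of $\spt V$ near which $\spt V$ is a smooth embedded hypersurface, and $\Sing V=\spt V\setminus\Reg V$. As a varifold in $\R^D$, $V$ has the bounded mean curvature $H_x=\operatorname{tr}_{T_x}\II$. We shall use the following standard facts.

\begin{itemize}
\item[(F1)] (Monotonicity, \cite{Sim83}.) The function $e^{Cr}r^{-n}\|V\|(B_r(x))$ is nondecreasing. Hence $\|V\|(B_r(x))\leq C\|V\|(N)r^n$, the density $\Theta$ is upper semicontinuous and at least one on $\spt V$, and varifold convergence implies Hausdorff convergence of supports.

\item[(F2)] (Allard, \cite{All72}.) There is $\varepsilon_0\in(0,1)$ such that, if $\Theta\geq m$ almost everywhere for an integer $m\geq1$, then $\{x\in\spt V:\Theta(x)<m+\varepsilon_0\}$ is an open subset of $\Reg V$ on which $\Theta=m$. Convergence of minimal hypersurfaces to a smooth limit of multiplicity one is smooth.

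\item[(F3)] (Maximum principle, \cite{SW89}.) If $h$ is smooth near $y\in\spt V$ in $N$, has nonzero gradient at $y$, and $h|_{\spt V}$ has a local minimum at $y$, then the Hessian of $h$ has nonnegative trace on $\ker dh_y$.

\item[(F4)] (Semicontinuity, \cite{Hut86}.) Let $M_k\in\mathfrak{M}^n(N)$ converge to $V$, with $\int_{M_k}|A_k|^q$ bounded for some $q\geq2$. Then $\int_{\Reg V}|A|^q\,d\|V\|<\infty$, and for continuous $\varphi\geq0$,
\[
\int_{\Reg V}\varphi|A|^2\,d\|V\|\leq\liminf_k\int_{M_k}\varphi|A_k|^2.
\]
The result of \cite{Hut86} concerns the second fundamental form in $\R^D$. Its squared norm differs from $|A|^2$ by a continuous function of $(x,T_x)$, so it gives the above.

\item[(F5)] (Michael--Simon, \cite{MS73}.) On a minimal hypersurface of $N$, compactly supported Lipschitz functions satisfy $\|f\|_{L^{n/(n-1)}}\leq C\int(|\nabla f|+|f|)$.

\item[(F6)] (\cite[\S3]{Sim83}.) If a finite Borel measure $\sigma$ vanishes on a closed set $Z$ and $s\geq0$, then $\sigma(B_r(z))=o(r^s)$ for $\Hm^s$-almost every $z\in Z$.

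\item[(F7)] (Grigor'yan--Netrusov--Yau, \cite{GNY04}.) Given a finite non-atomic Borel measure $\sigma$ on $\R^D$ and $p\geq1$, there are $p$ annuli $\{r_i\leq|x-x_i|<R_i\}$, with $r_i\geq0$, each of measure at least $c(D)\sigma(\R^D)/p$, such that the annuli $\{r_i/2\leq|x-x_i|<2R_i\}$ are pairwise disjoint.
\end{itemize}

Finally, let $\Omega\subset N$ be a smooth embedded minimal hypersurface of finite volume, not necessarily closed or connected. We call $\Omega$ \textsl{parabolic} if there are $\zeta_j\in C_c^\infty(\Omega)$, with $0\leq\zeta_j\leq1$, which eventually equal one on each compact subset of $\Omega$ and satisfy $\int_\Omega|\nabla\zeta_j|^2\to0$. Multiplying vector fields by $\zeta_j$ shows that the multiplicity one varifold $|\Omega|$ is then stationary in $N$. Its support is $\overline\Omega$, and $\Hm^n(\overline\Omega\setminus\Omega)=0$ by (F1) and (F6).

\section{Proofs}

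We begin by recording what the spectral hypothesis gives. Parts (2) and (3) of the next lemma follow the localization argument of \cite{ACS16}. Call an open set $U\subset N$ \textsl{good} for $M$ if $Q_\delta(v)\geq-\mu\int_M|v|^2$ for all $v$ compactly supported in $M\cap U$. If $\lambda_p^\delta(M)\geq-\mu$, then by the min-max principle at least one of any $p$ disjoint open sets is good.

\begin{lemma}\label{lem:spec}
Let $\delta>0$ and let $\{M_k\}\subset\mathcal{M}_p^\delta(\Lambda,\mu)$ converge to $V$. Then:
\begin{enumerate}
\item $\sup_k\int_{M_k}|A_k|^2<\infty$;
\item along a subsequence, each point outside a set $\mathcal{Y}$ of at most $p-1$ points has a neighbourhood which is good for all large $k$;
\item there is a constant $C$ such that
\begin{equation}\label{eq:stab}
\delta\int_{\Reg V}|A|^2f^2\,d\|V\|\leq\int\left(|\nabla f|^2+Cf^2\right)d\|V\|\quad\text{for all }f\in C^1(N).
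\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x\in N$ and apply (F7) to the restriction $\sigma$ of $|A_k|^2\Hm^n$ to $M_k\cap B_{r_0}(x)$, which we may assume is nonzero. Multiply the piecewise linear radial cutoffs of the $p$ annuli by a fixed cutoff which equals one on $B_{r_0}(x)$ and is supported in $B_{2r_0}(x)$. The resulting functions $f_i$ are nonzero on disjoint sets. By (F1) and $n\geq2$, their $W^{1,2}(M_k)$ norms are at most $C(N,\Lambda)$. One of them satisfies $Q_\delta(f_i\nu)\geq-\mu\int f_i^2$, where $\nu$ is a local unit normal. Hence $\delta\sigma(\R^D)/p\leq C$. Now cover $N$ by finitely many balls of radius $r_0$.

(2) Pass to a subsequence along which each member of a countable base of $N$ is either eventually good or eventually not good. Let $\mathcal{Y}$ be the set of points lying in no member of the first kind. If it contained $p$ points, they would have disjoint neighbourhoods none of which is good for large $k$.

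(3) Every $x\in N$ has a radius $r<r_0$ such that each annulus $B_r(x)\setminus\overline{B_s(x)}$, $0<s<r$, is good for infinitely many $k$. Otherwise we could choose, one inside the other, $p$ disjoint annuli which are eventually not good. By (1) and (F4), inequality \eqref{eq:stab} therefore holds for $f$ supported in $B_r(x)\setminus\{x\}$, with $C=\mu+\delta\max|Ric_N|$. A logarithmic cutoff and (F1) remove the puncture. Finally, take a finite partition of unity $\sum\chi_i^2=1$ subordinate to these balls, and use
\[
\sum_i|\nabla(\chi_if)|^2=|\nabla f|^2+f^2\sum_i|\nabla\chi_i|^2.\qedhere
\]
\end{proof}

The next estimate compares tangent planes at points which are close in $N$, however far apart they are in $M$. It is false for immersions.

\begin{proposition}\label{prop:tilt}
If $M\in\mathfrak{M}^n(N)$ and $\Hm^n(M)\leq\Lambda$, then for $0<r\leq1$,
\[
\iint_{\{(x,y)\in M\times M:\ |x-y|<r\}}|T_x-T_y|^2\leq C(N,\Lambda)\,r^{n+2}\int_M(1+|A|^2).
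\]
\end{proposition}

\begin{proof}
Let $a$ and $b$ be unit normals of $M$ in $N$ at $x$ and $y$. Put $z=x-y$, $c=\la a,b\ra$ and $s=1-c^2=|a\wedge b|^2$. Then
\begin{equation}\label{eq:TH}
|T_x-T_y|+|H_x-H_y|\leq C(\sqrt s+|z|).
\end{equation}
Define
\[
G=t^{-\frac{n+1}{2}}e^{-|z|^2/4t},\qquad I(t)=\iint_{M\times M}sG,\qquad E=\int_M(1+|A|^2).
\]
With $P=(1+|z|^2/t)^2$, the volume bounds in (F1) give
\begin{equation}\label{eq:gauss}
\sup_x\int_MP^2G\,dy\leq Ct^{-1/2}.
\end{equation}
We shall express $s\,\partial_tG$ through tangential derivatives. Consider the matrices
\[
J=T_x\left((s-2)\mathrm{Id}+c\,b\,a^{\top}\right)T_y,\qquad K=T_x+T_y+J.
\]
They do not depend on the signs of $a$ and $b$. The symmetric part of $K$ is
\[
\sym K=(T_x-T_y)^2+\sym\left(sT_xT_y+c\,(T_xb)(T_ya)^{\top}\right).
\]
If $\Pi_x=\Pi_y$, then $\sym K=s\Pi_x$. Indeed, on the span of $a$ and $b$ the first summand is $s\,\mathrm{Id}$ and the second vanishes, and on the orthogonal complement in $T_xN$ the roles are reversed.

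In general, $s$ and each term of $\sym K$ contain two factors from the list $T_x-T_y$, $T_xb$, $T_ya$, $a\wedge b$. All of these are $O(\sqrt s+|z|)$. Changing $(\Pi_y,b)$ by $O(|z|)$ reduces us to the previous case, so
\[
\sym K=s\Pi_x+O(|z|\sqrt s+|z|^2).
\]
The Hessian of $G$ in $z$ is $D^2G=\left(\frac{zz^\top}{4t^2}-\frac{\mathrm{Id}}{2t}\right)G$, and $|\Pi_xz|^2=|z|^2+O(|z|^4)$. It follows that
\begin{equation}\label{eq:heat}
s\,\partial_tG=\la K,D^2G\ra+O\left((1+\sqrt{s/t})PG\right).
\end{equation}

We now integrate by parts, using $\int_M\nabla_if=-\int_MH_if$ for the components of $\nabla f$ and $H$ in $\R^D$. First,
\[
\iint\la T_x+T_y,D^2G\ra=\iint\la H_y-H_x,DG\ra.
\]
By \eqref{eq:TH}, the last integrand is bounded like the error in \eqref{eq:heat}. Second, since $J=T_xJT_y$,
\[
\iint\la J,D^2G\ra=-\iint\sum_{i,j}J_{ij}\nabla^x_i\nabla^y_jG
=-\iint G\sum_{i,j}(\nabla_i^x+H_{x,i})(\nabla^y_j+H_{y,j})J_{ij}.
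\]
As $J$ is a fixed smooth function of $(x,T_x,y,T_y)$, the last sum is at most $C(1+|A|(x))(1+|A|(y))$ in absolute value. By \eqref{eq:gauss} and the Cauchy--Schwarz inequality, this term contributes at most $CEt^{-1/2}$. Using $C\sqrt{s/t}\,P\leq\frac{s}{4t}+C^2P^2$, we arrive at
\[
I'(t)\leq\frac{I(t)}{4t}+CEt^{-1/2}.
\]
Since $M$ is compact and embedded, $s\leq C_M|z|^2$ for some constant $C_M$. Hence $t^{-1/4}I(t)\to0$ as $t\to0$. Integrating $(t^{-1/4}I)'\leq CEt^{-3/4}$ gives $I(t)\leq CE\sqrt t$, where $C$ does not involve $C_M$. To conclude, take $t=r^2$ and use \eqref{eq:TH}.
\end{proof}

In both cases of Theorem \ref{thm:sing} the integrals $\int_{M_k}|A_k|^2$ are bounded. The products of the varifolds $|M_k|$ with themselves converge as measures, so the limit satisfies
\begin{equation}\label{eq:tilt}
\iint_{|x-y|<r}|T_x-T_y|^2\,d\|V\|(x)\,d\|V\|(y)\leq Cr^{n+2}\qquad(0<r\leq1).
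\end{equation}
This lets us separate the different multiplicities.

\begin{lemma}\label{lem:layers}
Let $V\neq0$ be a stationary integral $n$-varifold in $N$ satisfying \eqref{eq:tilt}. Then $V=\sum_{i=1}^lm_i|\Omega_i|$, where the $m_i$ are positive integers and the $\Omega_i$ are disjoint parabolic minimal hypersurfaces. Moreover:
\begin{enumerate}
\item $\Hm^n(\Omega_i\setminus\Reg V)=0$ for each $i$;
\item $\Sing V\subset\bigcup_i\Sing|\Omega_i|$;
\item if $V$ satisfies \eqref{eq:stab}, then on each $\Omega=\Omega_i$,
\begin{equation}\label{eq:stabO}
\delta\int_\Omega|A|^2f^2\leq\int_\Omega\left(|\nabla f|^2+Cf^2\right)\quad\text{for all }f\in\operatorname{Lip}_c(\Omega).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be the essential minimum of the multiplicity of $V$, and put $\Omega=\{x\in\spt V:\Theta(x)<m+\varepsilon_0\}$. By (F2), $\Omega$ is a nonempty open subset of $\Reg V$ with multiplicity $m$.

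Fix a smooth nonincreasing function $\phi$ on $[0,\infty)$ which is constant on $[0,\frac12]$, is supported in $[0,1)$, and satisfies $\int_{\R^n}\phi(|x|)\,dx=1$. Put $\phi_r(z)=r^{-n}\phi(|z|/r)$ and
\[
\Theta_r(x)=\int\phi_r(y-x)\,d\|V\|(y).
\]
Then $\Theta_r\geq e^{-Cr}\Theta$ by (F1), and $\Theta_r\to m$ locally uniformly on $\Omega$. For a unit vector $e\in T_x\Omega$, write $e=T_ye+(T_x-T_y)e$. The first variation formula gives
\[
\partial_e\Theta_r(x)=\int\Big(\phi_r(y-x)\la H_y,e\ra-\la D\phi_r(y-x),(T_x-T_y)e\ra\Big)\,d\|V\|(y).
\]
Therefore
\[
|\nabla\Theta_r(x)|^2\leq C+Cr^{-n-2}\int_{B_r(x)}|T_x-T_y|^2\,d\|V\|(y),
\]
and by \eqref{eq:tilt} the integrals $\int_\Omega|\nabla\Theta_r|^2$ are bounded independently of $r$.

Let $\chi:\R\to[0,1]$ be smooth, equal to one below $m+\varepsilon_0/3$ and to zero above $m+2\varepsilon_0/3$. For small $r$, the function $\chi(\Theta_r)$ vanishes near $\spt V\setminus\Omega$, and it equals one on any given compact subset of $\Omega$. Choose $r_i\to0$ so that $\chi(\Theta_{r_{i+1}})=1$ on a neighbourhood in $\Omega$ of the support of $\chi(\Theta_{r_i})|_\Omega$. The gradients of these functions have disjoint supports in $\Omega$. Hence the averages
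\[
\zeta_j=\frac1j\sum_{i=j+1}^{2j}\chi(\Theta_{r_i})\in C^\infty(N)
\]
satisfy $\int_\Omega|\nabla\zeta_j|^2\leq C/j$, and $\Omega$ is parabolic.

It follows that $V'=V-m|\Omega|$ is a stationary integral varifold. It is supported in $\spt V\setminus\Omega$, satisfies \eqref{eq:tilt}, and has multiplicity at least $m+1$ almost everywhere. We repeat the construction with $V'$ in place of $V$. The process stops because the density is bounded, and this gives the decomposition.

(1) We have $\Omega_i\setminus\bigcup_{j<i}\overline{\Omega_j}\subset\Reg V$. For $j<i$, the set $\Omega_i\cap\overline{\Omega_j}$ lies in the null set $\overline{\Omega_j}\setminus\Omega_j$.

(2) Suppose that $z\in\Sing V$ lies in no $\Sing|\Omega_i|$. Then two of the sets $\overline{\Omega_i}$ are, near $z$, smooth minimal hypersurfaces through $z$ with different germs. The difference $w$ of their graphing functions solves a linear elliptic equation. Apply the Hopf lemma in a small ball contained in $\{w\neq0\}$ and touching $\{w=0\}$. It yields a point where the two hypersurfaces meet transversally. The left-hand side of \eqref{eq:tilt} is then at least $cr^{n+1}$ for small $r$, a contradiction.

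(3) By (1), the curvatures of $\Reg V$, $\Reg V'$ and the $\Omega_i$ agree almost everywhere on the sets concerned. A function in $C^1_c(\Omega)$ has an extension to $N$ which vanishes near $\spt V'$, so \eqref{eq:stab} implies \eqref{eq:stabO} for the first piece $\Omega$. Applying \eqref{eq:stab} to $(1-\zeta_j)f$ and letting $j\to\infty$ shows that $V'$ satisfies \eqref{eq:stab} too. We conclude by induction.
\end{proof}

We now fix a parabolic minimal hypersurface $\Omega$ and write $S=\overline\Omega$. Given a local unit normal $\nu$, define for $x\in\Omega$
\[
F^\pm(x)=\sup_{y\in S\setminus\{x\}}h^\pm(x,y),\qquad h^\pm(x,y)=\pm\frac{2\la y-x,\nu(x)\ra}{|y-x|^2}+2|y-x|.
\]
Without the term $2|y-x|$, these would be the curvatures of the largest balls touching $S$ at $x$ from either side. That term keeps the maximum off the diagonal. The function
\[
F=1+F^++F^-
\]
does not depend on the choice of $\nu$.

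\begin{proposition}\label{prop:simons}
The function $v=\log F$ is nonnegative and locally Lipschitz on $\Omega$. For each $\theta\in(0,1)$ it satisfies, in the sense of distributions,
\begin{equation}\label{eq:v}
\Delta v\geq\theta|\nabla v|^2-|A|^2-C(N,\theta).
\end{equation}
\end{proposition}

\begin{proof}
Fix $x_0\in\Omega$. Let $e_i$ be orthonormal principal directions at $x_0$, with principal curvatures $\kappa_i$, so that
\[
D_{e_i}\nu=-\kappa_ie_i+\eta_i,\qquad\eta_i:=\II(e_i,\nu).
\]
As $(x,y)\to(x_0,x_0)$ we have $\limsup h^+\leq\kappa_{\max}$. If $y(t)$ is the geodesic of $\Omega$ leaving $x_0$ in the direction of $\kappa_{\max}$, then $h^+(x_0,y(t))=\kappa_{\max}+ct+2|t|+O(t^2)$ for some $c$. Thus $F^+(x_0)>\kappa_{\max}\geq0$, and for $x$ near $x_0$ the supremum is attained at a definite distance from $x_0$. So $F^+$ is locally the supremum of a family bounded in $C^2$, and is locally semiconvex. The same holds for $F^-$. By minimality, $|A|\leq nF^\pm$.

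We claim that, if a smooth function $\Phi$ touches $F^+$ from above at $x_0$, then at $x_0$
\begin{equation}\label{eq:claim}
\begin{gathered}
\Delta\Phi+|A|^2\Phi\geq2\sum_i(\Phi-\kappa_i)u_i^2-C(1+\Phi),\\
\nabla_i\Phi=(\Phi-\kappa_i)u_i+O(1),
\end{gathered}
\end{equation}
for some numbers $u_i$ independent of $\Phi$. Here and in the proof of the claim, all constants depend only on $N$.

We first record the components of $\Delta\nu$, where $\nu$ is viewed as a map to $\R^D$. Applying the Laplacian to $|\nu|^2=1$ and to $\la\nu,dx\ra=0$, and using $\Delta x=H$ and $\la\nu,H\ra=0$, we get
\begin{equation}\label{eq:lapnu}
\la\Delta\nu,\nu\ra=-|A|^2+O(1),\qquad
\la\Delta\nu,e_j\ra=\la\eta_j,H\ra-2\sum_i\la\eta_i,\II(e_i,e_j)\ra.
\end{equation}
In the same way, the component of $\Delta\nu$ normal to $N$ is $O(1+|A|)$.

Let $y_0\in S$ attain $F^+(x_0)$, and put $d=|y_0-x_0|$. Fix a small $d_0=d_0(N)>0$. If $d\geq d_0$, then $\Phi$, $|A|$ and $\Delta\nu$ are bounded at $x_0$. Since $\Phi$ touches $h^+(\cdot,y_0)$ from above, \eqref{eq:claim} holds with $u_i=0$.

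Assume now that $d<d_0$. With $z=y-x$, the function
\[
Z(x,y)=\tfrac12\Phi(x)|z|^2-\la z,\nu(x)\ra-|z|^3
\]
is nonnegative for $x$ near $x_0$ and $y\in S$, and vanishes at $(x_0,y_0)$. At that point, set
\[
\omega=z/d,\quad\omega_i=\la\omega,e_i\ra,\quad w=\Pi_{x_0}z,\quad\ell=\Phi-3d,\quad\xi=\nu-\ell z,\quad\mathcal{E}=d^2(1+\Phi).
\]
The conditions $Z=0$ and $\nabla^xZ=0$ read
\begin{equation}\label{eq:first}
\la z,\nu\ra=\tfrac12\Phi d^2-d^3=O(\mathcal{E}),\qquad d\,\nabla_i\Phi=2(\ell-\kappa_i)\omega_i+2\la\omega,\eta_i\ra.
\end{equation}
Since $\la\omega,\eta_i\ra=O(d)$, the second line of \eqref{eq:claim} holds with $u_i=2\omega_i/d$.

Let $R=\mathrm{Id}-2\omega\omega^\top$. By \eqref{eq:first}, $\xi=R\nu+d^2\omega$. The orthonormal vectors $Re_1,\dots,Re_n,R\nu$ lie within $O(d)$ of $T_{y_0}N$. Hence $\Pi_{y_0}\xi=R\nu+O(d)$ is nonzero, and its orthogonal complement in $T_{y_0}N$ has an orthonormal basis $f_i=Re_i+O(d)$.

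Define a map $X$ from a neighbourhood of $y_0$ in $N$ to $\Omega$ by
\[
X\Big(\exp^N_{y_0}\big(t_0\Pi_{y_0}\xi+\textstyle\sum_it_if_i\big)\Big)=\exp^\Omega_{x_0}\big(\textstyle\sum_it_ie_i\big).
\]
The function $y\mapsto Z(X(y),y)$ has a local minimum on $S$ at $y_0$, where its gradient is $-\Pi_{y_0}\xi$. So (F3) applies, whether or not $y_0$ is a regular point. It says that the second derivatives of $Z$ along the $n$ pairs of geodesics with velocities $(e_i,f_i)$ have nonnegative sum. Put $z_i'=f_i-e_i$, $H=H_{x_0}$ and $H'=\sum_i\II_{y_0}(f_i,f_i)$. We obtain
\begin{equation}\label{eq:second}
0\leq\tfrac12d^2\Delta\Phi-\la z,\Delta\nu\ra-\la\xi,H'-H\ra+\sum_iW_i,
\end{equation}
where
\[
W_i=2d\,\nabla_i\Phi\,\la\omega,z_i'\ra+\ell|z_i'|^2-2\la z_i',D_{e_i}\nu\ra-3d\la\omega,z_i'\ra^2.
\]
We compute the last three terms of \eqref{eq:second} up to $O(\mathcal{E})$. We use that the part of $z$ normal to $T_{x_0}N$ is $\frac12\II(w,w)+O(d^3)$, and that $T_{y_0}N$ is the graph over $T_{x_0}N$ of the linear map $\II(w,\cdot)+O(d^2)$.

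By \eqref{eq:lapnu} and \eqref{eq:first},
\begin{equation}\label{eq:t1}
-\la z,\Delta\nu\ra=|A|^2\la z,\nu\ra-\la\II(w,\nu),H\ra+2\sum_i\la\II(w,e_i),\eta_i\ra+O(\mathcal{E}).
\end{equation}
The vectors $H$ and $H'$ are normal to $N$ at $x_0$ and $y_0$ respectively. Hence $\ell\la z,H'-H\ra=O(\mathcal{E})$, $\la\nu,H\ra=0$ and $\la\nu+\II(w,\nu),H'\ra=O(d^2)$. Moreover $H'-H=O(d(1+\Phi))$, because $\xi-\nu=-\ell z$. Thus
\begin{equation}\label{eq:t2}
-\la\xi,H'-H\ra=\la\II(w,\nu),H\ra+O(\mathcal{E}).
\end{equation}
Finally, we use \eqref{eq:first} with $2\la z_i',e_i\ra=-|z_i'|^2$ and $z_i'+2\omega_i\omega=f_i-Re_i$ to write
\[
W_i=(\ell-\kappa_i)\left(|f_i-Re_i|^2-4\omega_i^2\right)-3d\la\omega,z_i'\ra^2+4\la\omega,\eta_i\ra\la\omega,z_i'\ra-2\la f_i,\eta_i\ra.
\]
Here $\la\omega,z_i'\ra=-2\omega_i+O(d)$, and
\begin{align*}
\la\omega,\eta_i\ra&=\tfrac1{2d}\la\II(w,w),\eta_i\ra+O(d^2),\\
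\la f_i,\eta_i\ra&=\la\II(w,e_i),\eta_i\ra-\tfrac{2\omega_i}{d}\la\II(w,w),\eta_i\ra+O(d^2).
\end{align*}
Therefore
\begin{equation}\label{eq:t3}
W_i=-4(\Phi-\kappa_i)\omega_i^2-2\la\II(w,e_i),\eta_i\ra+O(\mathcal{E}).
\end{equation}
When \eqref{eq:t1}--\eqref{eq:t3} are inserted in \eqref{eq:second}, all terms containing $\II$ cancel. Since $\la z,\nu\ra\leq\frac12\Phi d^2$, dividing by $d^2/2$ proves \eqref{eq:claim}.

By Alexandrov's theorem, \eqref{eq:claim} holds almost everywhere for $F^+$ itself. It also holds for $F^-$, with $-\kappa_i$ in place of $\kappa_i$. Denote the corresponding numbers by $u_i^\pm$. The coefficients $b_i^\pm=F^\pm\mp\kappa_i$ are positive, and the principal curvatures drop out of their sum: $b_i^++b_i^-=F-1$. Put $Y_i=b_i^+u_i^++b_i^-u_i^-$. Then $|\nabla F-Y|\leq C$, and by the Cauchy--Schwarz inequality
\[
Y_i^2\leq F\left(b_i^+(u_i^+)^2+b_i^-(u_i^-)^2\right).
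\]
Adding the inequalities for $F^+$ and $F^-$ gives $\Delta F+(|A|^2+C)F\geq2|Y|^2/F$. Hence, almost everywhere,
\[
\Delta v\geq|\nabla v|^2-C|\nabla v|-|A|^2-C.
\]
As $v$ is locally semiconvex, the singular part of its distributional Laplacian is nonnegative. Young's inequality now yields \eqref{eq:v}.
\end{proof}

The function $F$ detects all singular points, including those with a flat tangent cone.

\begin{lemma}\label{lem:large}
For each $z\in\Sing|\Omega|$ there is $c>0$ such that, for $0<r<c$,
\[
\Hm^n\left(\{x\in\Omega\cap B_r(z):F(x)\geq c/r\}\right)\geq cr^n.
\]
\end{lemma}

\begin{proof}
If not, there are $r_j\to0$ such that the sets $G_j=\{x\in\Omega\cap B_{r_j}(z):F(x)<1/(jr_j)\}$ cover $\Omega\cap B_{r_j}(z)$ up to measure $o(r_j^n)$. By the definition of $F$,
\begin{equation}\label{eq:flat}
|\la y-x,\nu(x)\ra|\leq|y-x|/j\qquad\text{for }x\in G_j,\ y\in S\cap B_{r_j}(z).
\end{equation}
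Pass to a subsequence along which the dilations of $|\Omega|$ about $z$ by $r_j^{-1}$ converge to a tangent cone. For any $x_j\in G_j$, every limit of the dilated planes $x_j+T_{x_j}\Omega$ contains the support of this cone, by \eqref{eq:flat}. That support has positive $n$-dimensional measure, so the limit is a plane $P$ which does not depend on the $x_j$. Thus $T_x\Omega\to P$ uniformly for $x\in G_j$.

By \eqref{eq:flat} again, $G_j$ is a graph over a subset of $P$ with Lipschitz constant $o(1)$. Its measure is therefore at most $1+o(1)$ times that of an $n$-disc of radius $r_j$. So $|\Omega|$ has density one at $z$, and $z$ is regular by (F2), a contradiction.
\end{proof}

\begin{proposition}\label{prop:reg}
Let $\Omega$ be parabolic, with $\int_\Omega|A|^2<\infty$.
\begin{enumerate}
\item Suppose that \eqref{eq:stabO} holds, and let $0<\alpha<\delta+\sqrt{\delta+\delta^2}$. Then $\Sing|\Omega|$ is $\Hm^{n-2-2\alpha}$-null if $n-2-2\alpha>0$, and is empty otherwise.
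\item If $\int_\Omega|A|^q<\infty$ with $2\leq q\leq n$, then $\Hm^{n-q}(\Sing|\Omega|)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1) put $f=F^\alpha$. The bound on $\alpha$ means that $\alpha^2<\delta(2\alpha+1)$, so we can choose $\theta\in(0,1)$ with $\alpha^2<\delta(2\alpha+\theta)$. In case (2) put $f=1+v$, $\alpha=0$ and $\theta=\frac12$. We first show that $f$ and $\nabla f$ lie in $L^2(\Omega)$.

By \eqref{eq:v}, the function $\rho=e^{-\theta v}\in(0,1]$ satisfies $\Delta\rho\leq\theta(|A|^2+C)\rho$. So does $\rho+\varepsilon$ for each $\varepsilon>0$. Hence the bounded functions
\[
v_\varepsilon=-\frac1\theta\log\frac{\rho+\varepsilon}{1+\varepsilon}
\]
also satisfy \eqref{eq:v}, and $0\leq v_\varepsilon\leq v$. Test this inequality with $e^{2\alpha v_\varepsilon}\zeta_j^2$, absorb the mixed term by Young's inequality, and let $j\to\infty$. Since $v_\varepsilon$ is bounded, we get
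\begin{equation}\label{eq:cacc}
(2\alpha+\theta)\int_\Omega e^{2\alpha v_\varepsilon}|\nabla v_\varepsilon|^2\leq\int_\Omega(|A|^2+C)e^{2\alpha v_\varepsilon}<\infty.
\end{equation}
In case (1) let $f_\varepsilon=e^{\alpha v_\varepsilon}$. Applying \eqref{eq:stabO} to $f_\varepsilon\zeta_j$ shows that it holds for $f_\varepsilon$ too. Then \eqref{eq:cacc} gives
\[
\left(\frac{2\alpha+\theta}{\alpha^2}-\frac1\delta\right)\int_\Omega|\nabla f_\varepsilon|^2\leq C\int_\Omega f_\varepsilon^2.
\]
In case (2) let $f_\varepsilon=1+v_\varepsilon$ and use \eqref{eq:cacc} directly. In both cases $\|\nabla f_\varepsilon\|_{L^2}\leq C\|f_\varepsilon\|_{L^2}$, with $C$ independent of $\varepsilon$.

By (F5), applied to $f_\varepsilon^2\zeta_j$, it follows that $\|f_\varepsilon^2\|_{L^{n/(n-1)}}\leq C\int_\Omega f_\varepsilon^2$. As $f_\varepsilon\leq f$, H\"older's inequality gives, for every $L>0$,
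\[
\int_\Omega f_\varepsilon^2\leq L^2\Hm^n(\Omega)+C\,\Hm^n(\{f>L\})^{1/n}\int_\Omega f_\varepsilon^2.
\]
Since $f$ is finite on $\Omega$, the last term can be absorbed for a large fixed $L$. Fatou's lemma then shows that $f,\nabla f\in L^2(\Omega)$.

Now fix $z\in\Sing|\Omega|$. With $\phi$ as in the proof of Lemma \ref{lem:layers}, set
\[
a(r)=r^{-n}\int_\Omega\phi(|x-z|/r)f.
\]
By Lemma \ref{lem:large}, for small $r$ we have
\begin{equation}\label{eq:lower}
a(r)\geq cr^{-\alpha}\ \text{ in case (1)},\qquad a(r)\geq c\log(1/r)\ \text{ in case (2)}.
\end{equation}
Apply the first variation formula in $\R^D$ to the field $\zeta_jf\phi(|x-z|/r)(x-z)$ and let $j\to\infty$. Since $\phi'\leq0$, this yields
\begin{equation}\label{eq:mean}
-a'(r)\leq Ca(r)-r^{-n-1}\int_\Omega\phi(|x-z|/r)\la\nabla f,x-z\ra.
\end{equation}

In case (1), suppose that $\int_{\Omega\cap B_r(z)}|\nabla f|^2=o(r^{n-2-2\alpha})$. The last term of \eqref{eq:mean} is then $o(r^{-1-\alpha})$. Integration gives $a(r)=o(r^{-\alpha})$, against \eqref{eq:lower}. So this decay fails at every singular point. If $n-2-2\alpha\leq0$, it holds at every point, and there are no singular points. Otherwise we apply (F6) to the restriction of $|\nabla f|^2\Hm^n$ to $\Omega$.

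In case (2), let $\psi(x)=r^2\int_{|x-z|/r}^\infty t\phi(t)\,dt$. The last term of \eqref{eq:mean}, with its sign, equals $r^{-n-1}\int_\Omega\la\nabla v,\nabla\psi\ra$. Testing \eqref{eq:v} with $\zeta_j\psi$ and using $\nabla v\in L^2$, we get
\[
-a'(r)\leq Ca(r)+Cr^{1-n}\int_{\Omega\cap B_r(z)}(1+|A|^2).
\]
If $\int_{\Omega\cap B_r(z)}|A|^q=o(r^{n-q})$, then by H\"older's inequality the last term is $o(1/r)$. Hence $a(r)=o(\log(1/r))$, against \eqref{eq:lower}. We conclude again by (F6).
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:sing}]
The integrals $\int_{M_k}|A_k|^2$ are bounded, by Lemma \ref{lem:spec} in case (1) and by H\"older's inequality in case (2). Thus $V$ satisfies \eqref{eq:tilt}, and it decomposes as in Lemma \ref{lem:layers}. By (F4) and part (1) of that lemma, $|A|\in L^2(\Omega_i)$ for each $i$, and $|A|\in L^q(\Omega_i)$ in case (2). In case (1), $V$ satisfies \eqref{eq:stab}, so each $\Omega_i$ satisfies \eqref{eq:stabO}.

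Since $\Sing V\subset\bigcup_i\Sing|\Omega_i|$, both assertions follow from Proposition \ref{prop:reg}, where in case (1) we let $\alpha$ increase to $\delta+\sqrt{\delta+\delta^2}$. This number is the positive root of $\alpha^2=\delta(2\alpha+1)$, so it exceeds $\frac{n-2}{2}$ exactly when $\delta>\delta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Allard's compactness theorem \cite{All72}, a subsequence converges to a stationary integral varifold $V$. By Theorem \ref{thm:sing}, $M=\spt V$ is a smooth, closed, embedded minimal hypersurface. It is connected, being a Hausdorff limit of connected sets. So $V=m|M|$ by the constancy theorem. Assertion (1) is contained in (F2).

For (2), take the subsequence and the set $\mathcal{Y}$ of Lemma \ref{lem:spec}. Suppose that the curvatures of the $M_k$ are unbounded in every neighbourhood of some $x\notin\mathcal{Y}$. Apply the usual point selection and rescaling in a good neighbourhood of $x$. This produces a complete, properly embedded, non-flat minimal hypersurface in $\R^{n+1}$ with Euclidean volume growth. It is two-sided, and it is $\delta$-stable because the terms involving $\mu$ and $Ric_N$ scale away. For $n\geq3$ this contradicts Theorem \ref{thm:hlw}. For $n=2$, a logarithmic cutoff in the $\delta$-stability inequality gives the same contradiction. So the curvatures are locally bounded off $\mathcal{Y}$, and (2) follows.

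For (3), suppose that $Q_\delta(v)+\mu\int_M|v|^2$ is negative definite on a $p$-dimensional space of smooth sections. In cases (1) and (2) we argue as in \cite{ACS16}. Since points have zero capacity, we may assume that these sections vanish near the exceptional points. We then lift them to the sheets of $M_k$, which contradicts $\lambda_p^\delta(M_k)\geq-\mu$ for large $k$.

If $M$ is two-sided, then $M_k$ eventually lies in a neighbourhood $M\times(-\varepsilon,\varepsilon)$. Every loop there can be pushed off $M_k$, so $M_k$ is two-sided as well. Regard our sections as functions, and extend them by nearest point projection to obtain a space $\mathcal{U}$. For large $k$ it restricts injectively to $M_k$. Hence there is $u_k\in\mathcal{U}$ with $\int_Mu_k^2=1$ and $Q_\delta(u_k\nu_k)\geq-\mu\int_{M_k}u_k^2$ on $M_k$. A subsequence of $u_k$ converges to some $u\in\mathcal{U}$. By Lemma \ref{lem:spec}(1), (F4) and varifold convergence, $Q_\delta(u\nu)\geq-\mu$ on $M$, a contradiction.
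\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
Let $M_k\to V$. Along a subsequence, each of the boundedly many eigenvalues in $(-\mu_k,-\mu)$ either stays bounded or tends to $-\infty$. After changing $\mu$ and $\mu_k$, we may therefore assume that there are none.

Let $X$ be a smooth vector field on $N$, let $v_k$ be its normal part along $M_k$, and let $L_k$ be the Jacobi operator. Up to sign, $L_kv_k$ is the variation of the mean curvature of $M_k$ when the metric varies by $\mathcal{L}_Xg$. Hence $|L_kv_k|\leq C_X(1+|A_k|)$, and $\|L_kv_k\|_{L^2}$ is bounded. Expanding $v_k$ in eigensections gives
\[
Q_1(v_k)\geq-\mu\|v_k\|_{L^2}^2-\mu_k^{-1}\|L_kv_k\|_{L^2}^2.
\]
The left-hand side is the second variation along the flow of $X$, which is continuous under varifold convergence. Thus $Q_1(v)\geq-\mu\int|v|^2$ for all compactly supported normal sections of $\Reg V$, the integrals being taken with multiplicity.

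By Theorem \ref{thm:sing}(2), $\Hm^{n-2}(\Sing V)=0$. So small balls of $N$ remain simply connected when $\Sing V$ is removed, and $\Reg V$ is two-sided in them. Also, $\Sing V$ has zero capacity, by (F1) and a covering argument. A partition of unity now gives \eqref{eq:stab} with $\delta=1$. As $\delta_n<1$, the proof of Theorem \ref{thm:sing}(1) shows that $\Sing V=\emptyset$. We conclude as in Theorem \ref{thm:main}.
\end{proof}

We close with the two constructions which show that the conditions on $\delta$ are optimal. In both, the ambient metric is smooth and fixed.

\begin{remark}\label{rem:cone}
\textsl{For $3\leq n\leq6$ there are a metric on $S^{n+1}$, constants $p,\Lambda,\mu$, and a sequence with a singular limit which lies in $\mathcal{M}_p^\delta(\Lambda,\mu)$ for all $0<\delta\leq\delta_n$.}

We follow the method of Hsiang \cite{Hsi83}. Let $f$ be smooth and positive on $(0,4)$, with $f(r)=r$ for $r\leq1$ and $f(4-r)=f(r)$. Consider the metric
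\[
dr^2+f(r)^2\left(d\varphi^2+\cos^2\varphi\,g_{S^1}+\sin^2\varphi\,g_{S^{n-2}}\right),
\]
and put $e^{-U}=\cos\varphi\sin^{n-2}\varphi$. Minimal hypersurfaces invariant under $O(2)\times O(n-1)$ correspond to solutions of
\[
\dot r=f\cos\psi,\qquad\dot\varphi=\sin\psi,\qquad\dot\psi=-nf'\sin\psi-U'(\varphi)\cos\psi.
\]

Consider first $\R^{n+1}$, where $f(r)=r$. Let $\Sigma$ be the classical smooth solution whose profile leaves the axis $\varphi=0$ orthogonally (cf. \cite{Hsi83,Ale93}). The quantity $e^{-U}\cos\psi$ starts at zero and has derivative $ne^{-U}\sin^2\psi$. Hence $r$ increases, $\Sigma$ is embedded, and $(\varphi,\psi)$ tends to the unique equilibrium $(\varphi_*,0)$, which represents a non-flat cone. Since $U''(\varphi_*)=2(n-1)$, the characteristic equation there is $\gamma^2+n\gamma+2(n-1)=0$. For $n\leq6$ its roots are not real, and their real part is $-n/2$. So the trajectory spirals into the equilibrium, and on $\Sigma$
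\[
|\nabla r|^2=1+O(r^{-n}),\qquad r^2|A|^2=n-1+O(r^{-n/2}).
\]

Let $\beta=\frac{n-2}{2}$, so that $\delta_n(n-1)=\beta^2$. Take a positive smooth function $u$ on $\Sigma$ which equals $r^{-\beta}-r^{-\beta-1}$ for large $r$. From $\Delta r^\gamma=\gamma r^{\gamma-2}(n+(\gamma-2)|\nabla r|^2)$ we get
\[
\Delta u+\delta_n|A|^2u=-r^{-\beta-3}+O(r^{-\beta-2-n/2}).
\]
This is negative outside a compact smooth domain $K$. For compactly supported $w$ it follows that
\[
\int_\Sigma|\nabla w|^2-\delta_n|A|^2w^2\geq\int_Ku^2|\nabla(w/u)|^2-Cw^2.
\]
By Rellich's theorem, the right-hand side is nonnegative on a subspace of some finite codimension $I$.

Now place $\tau\Sigma\cap\{r\leq1\}$ in $S^{n+1}$, for small $\tau$, and continue its profile to $r=2$. The flow from $r=1$ to $r=2$ is a local diffeomorphism of the $(\varphi,\psi)$-plane fixing $(\varphi_*,0)$. The data at $r=1$ spiral into that point as $\tau\to0$. So there are $\tau_k\to0$ for which $\psi=0$ at $r=2$. Reflection across $r=2$ gives closed embedded minimal hypersurfaces $M_k$. They converge to the singular suspension $\{\varphi=\varphi_*\}$, smoothly away from the two poles.

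Finally, take a partition $\chi_1^2+\chi_2^2+\chi_3^2=1$ subordinate to $\{r<1\}$, $\{\frac12<r<\frac72\}$ and $\{r>3\}$. In the two caps $M_k$ is a piece of $\tau_k\Sigma$, and in the middle region its curvature is bounded. Hence $\lambda^\delta_{2I+1}(M_k)\geq-\mu$ for a fixed $\mu$ and all $\delta\leq\delta_n$. We have not determined whether one can take $p=1$.
\end{remark}

\begin{remark}\label{rem:necks}
\textsl{For $n\geq3$ and $0<\delta\leq\frac{n-2}{n}$ there are a metric on the torus $T^n\times S^1$ and a sequence in $\mathcal{M}_1^\delta(\Lambda,\mu)$ which converges to $T^n\times\{0\}$ with multiplicity two, and whose curvature blows up. If $\delta<\frac{n-2}{n}$, one can arrange that the convergence is nowhere graphical, that $b_1(M_k)\to\infty$, and that $\lambda_p(M_k)\to-\infty$ for every $p$.}

Start from the flat metric $g_0$ on $\R^{n+1}/\mathbb{Z}^{n+1}$, with coordinates $(x,t)$, and let $t_k=2^{-k}$. Take nonempty finite sets $P_k\subset T^n$, and radii $r_k$ such that the balls of radius $3r_k$ about the points of $P_k$ are embedded and disjoint. Write $\varrho=\operatorname{dist}(x,P_k)$. The catenoid with neck radius $\tau$ consists of the graphs of $\pm\tau h(\varrho/\tau)$, where
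\[
h(s)=\int_1^s(\sigma^{2n-2}-1)^{-1/2}\,d\sigma=h(\infty)+O(s^{2-n}).
\]
Let $w=\tau h(\varrho/\tau)$ for $\tau\leq\varrho\leq r_k$ and $w=\tau h(\infty)$ for $\varrho\geq2r_k$. In between, interpolate with a cutoff independent of $\tau$. Then $M_k=\{t=t_k\pm w(x)\}$ is closed, connected and embedded.

Let $\nu$ be the unit normal pointing away from $\{t=t_k\}$. The mean curvature $\mathsf{H}(x)=\operatorname{div}\nu$ is supported in $\{r_k\leq\varrho\leq2r_k\}$. For fixed $k$, it is $O(\tau^{n-1})$ in every $C^l$ norm. Let $\chi_k(t)$ be a cutoff which equals one near $t_k$ and is supported in $|t-t_k|<t_k/4$, and put
\[
\omega_k=-\chi_k(t)\,\mathsf{H}(x)\,\frac{(t-t_k)^2-w^2}{2nw\sqrt{1+|Dw|^2}},
\]
extended by zero off the support of $\mathsf{H}$. For small $\tau$ we have $\omega_k=0$ and $\mathsf{H}+n\partial_\nu\omega_k=0$ on $M_k$. Also $\omega_k=O(\tau^{n-2})$ in every $C^l$ norm. Choose $\tau=\tau_k\leq r_k/k$ so small that $\|\omega_k\|_{C^k}\leq2^{-k}$ and $|\Hm^n(M_k)-2|\leq1/k$. The $\omega_k$ have disjoint supports. So $g=\exp(2\sum_k\omega_k)g_0$ is a smooth metric in which every $M_k$ is minimal, with the same induced metric as for $g_0$.

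It remains to bound $\lambda_1^\delta$. On the catenoidal parts, $|A|^2=n(n-1)\varrho^{-2}(\tau/\varrho)^{2n-2}$ and
\[
\Delta\varrho^{-\gamma}=-\gamma\varrho^{-\gamma-2}\left(n-2-\gamma+(\gamma+1)(\tau/\varrho)^{2n-2}\right).
\]

If $\delta<\frac{n-2}{n}$, choose $\gamma\in(0,n-2)$ with $\gamma(\gamma+1)\geq\delta n(n-1)$. For a large constant $L=L(n,\delta)$, the function $u=1+L(\tau/\varrho)^\gamma$ satisfies $\Delta u+\delta|A|^2u\leq0$ on $\{\varrho\leq r_k\}$. Cut off its second summand between $r_k$ and $2r_k$. If $\tau_k$ is small enough, then $\Delta u+\delta|A|^2u\leq u$ on all of $M_k$. Hence $\lambda_1^\delta(M_k)\geq-1-\delta\max|Ric_g|$. The sets $P_k$ were arbitrary, so we may let them become dense. We have $b_1(M_k)\geq|P_k|-1$, and for large $k$ each neck contains a fixed unstable piece of the catenoid, scaled by $\tau_k$. This gives the three additional properties.

If $\delta=\frac{n-2}{n}$, keep $P_k=P$ and $r_k$ independent of $k$. Let $u$ be a fixed positive smooth function on $T^n\setminus P$ which equals $\varrho^{2-n}$ for $\varrho\leq r_k$. Then $\Delta u+\delta|A|^2u$ vanishes on the catenoidal parts, and it is at most $Cu$ elsewhere. So $\lambda_1^\delta(M_k)$ is again bounded from below.
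\end{remark}

\end{document}
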